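\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Ex}{{\mathbb{E}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\eps}{{\varepsilon}}

\begin{document}

\title{Contribution Games in Hypergraphs:\\
Exact Prices of Anarchy for Concave Rewards and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In a \emph{contribution game} every agent divides a budget of effort
  among joint projects and collects the rewards of these projects.
  Anshelevich and Hoefer proved that the price of anarchy for pairwise
  equilibria is at most 2 if projects have two members and rewards are
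  concave. They left the case of larger projects open. We show that
  for projects with at most $k$ members the price of anarchy for
  setwise equilibria is exactly $k$. More generally, for every $k\ge2$
  and $p>0$ we determine its exact value for rewards that are concave
  in the $p$-th powers of the efforts. It is $kp$ for $p\ge1$, and an
  explicit number below $k$ for $p<1$. With no concavity assumption,
  the exact value for rewards of elasticity at most $p\ge 1$ is
  $kp+1$, and a class containing the concave functions has bounded
  price of anarchy if and only if it has bounded elasticity. Finally,
  our bounds do not depend on the existence of equilibria. They hold
  for a larger set of states, which is never empty and is approached
  by simple improvement dynamics.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Researchers, developers, and firms divide limited resources among
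several joint projects, and the success of each project depends on
what the partners invest. Anshelevich and Hoefer~\cite{AH12}
introduced contribution games to study how much welfare is lost when
these decisions are selfish and can be coordinated only among the
partners of a single project. Their central result states that if all
projects have two members and all rewards are concave, then every
pairwise equilibrium achieves at least half of the optimal welfare.

This theorem has three restrictions. First, projects must be
bilateral. Anshelevich and Hoefer extend their results on convex
rewards to larger projects, and they single out the concave case as an
open problem. Second, all rewards must be concave. They also prove a
bound of 2 when all rewards are convex, but neither result covers a
game that contains both types. Third, the theorem says nothing about
games without an equilibrium, and such games exist even with three
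players. In this paper we address all three restrictions. We begin
with the model.

\subsection{General Contribution Games}
\label{sec:model}

A game is given by a finite hypergraph $G=(V,E)$. The nodes are
\emph{players}, and the $m$ hyperedges are \emph{projects}. Throughout,
$k\ge2$ is fixed and $1\le|e|\le k$ for all $e\in E$. Player $u$ has a
\emph{budget} $B_u\ge0$ and chooses efforts $s_u(e)\ge0$ for the
projects $e\ni u$, subject to $\sum_{e\ni u}s_u(e)\le B_u$. In a
\emph{state} $s$ we write $s(e)=(s_u(e))_{u\in e}$. Project $e$ has a
continuous nondecreasing \emph{reward function}
$f_e:\R_{\ge0}^{e}\to\R_{\ge0}$, which need not be symmetric. The
utility of $u$, the \emph{social welfare}, and the \emph{potential}
are
\[
w_u(s)=\sum_{e\ni u}f_e(s(e)),\qquad
w(s)=\sum_{u\in V}w_u(s)=\sum_{e\in E}|e|\,f_e(s(e)),\qquad
\Phi(s)=\sum_{e\in E}f_e(s(e)).
\]
We denote by $s^*$ a state of maximum welfare and by $\Phi_{\max}$ the
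maximum of the potential. Note that $w(s^*)\le k\,\Phi_{\max}$.

A state is a \emph{setwise equilibrium}~\cite{AH12} if no nonempty set
of players contained in one project can change their strategies so
that all of them strictly gain. In a simple graph these are exactly
the pairwise equilibria, since two nonadjacent players do not affect
each other. The \emph{price of anarchy} of a class of games is the
supremum of $w(s^*)/w(s)$ over its games and their setwise equilibria
$s$, where $0/0=1$. For the \emph{price of stability} only the best
equilibrium of each game is considered.

Our upper bounds need only a weaker form of stability.

\begin{definition}
  A \emph{shift to $e$} is a change of strategies by members of $e$ in
  which no effort on $e$ decreases and no effort on another project
  increases. Let $\sigma_e(s)\ge0$ be the largest increase of $\Phi$
  that a shift to $e$ achieves in state $s$. The state is
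  \emph{shift-stable} if $\sigma_e(s)=0$ for all $e\in E$.
\end{definition}

\begin{claim}
  \label{claim:shift}
  A shift to $e$ that increases $\Phi$ strictly benefits every member
  of $e$. Hence every setwise equilibrium is shift-stable. Moreover,
  every game has a shift-stable state.
\end{claim}

\begin{proof}
  The change in $\Phi$ is the gain on $e$ minus the losses on all
  other projects, and these losses are nonnegative. A member of $e$
  receives the gain and bears a subset of the losses. For the last
  statement take a maximizer of $\Phi$, which exists by compactness.
\end{proof}

\subsection{Results and Contribution}
\label{sec:results}

We measure the curvature of rewards on the following scale.

\begin{definition}
  Let $p>0$. A reward function $f$ is \emph{concave of order $p$} if
  $F(X_1,\dots,X_j)=f(X_1^{1/p},\dots,X_j^{1/p})$ is concave. It is
  \emph{coordinate-concave of order $p$} if $F$ is concave in each
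  argument separately.
\end{definition}

Both classes grow with $p$, and $p=1$ gives the concave and the
coordinate-concave functions of~\cite{AH12}. Orders $p>1$ allow
increasing returns. For instance, every polynomial with nonnegative
coefficients and degree at most $p$ in each variable is
coordinate-concave of order $p$. Orders $p<1$ describe strongly
diminishing returns, as in $\sqrt{\min(x,y)}$, which has order $1/2$.
Our main result covers the whole scale.

\begin{theorem}
  \label{thm:main}
  For every $k\ge2$ and $p>0$, the price of anarchy of games whose
  rewards are concave of order $p$ is exactly
  \[
  R(k,p)=
  \begin{cases}
    kp & \text{if } p\ge1,\\
    1+(k-1)\,p\,(1-p)^{(1-p)/p} & \text{if } p<1 \text{ and } (1-p)(k-1)^p\le1,\\
    (k-1)^p & \text{if } p<1 \text{ and } (1-p)(k-1)^p>1.
  \end{cases}
  \]
  The upper bound holds for all shift-stable states. For $p\ge1$ it
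  requires only coordinate-concavity of order $p$.
\end{theorem}

The theorem of Anshelevich and Hoefer is the case $R(2,1)=2$, and
$R(k,1)=k$ settles the price of anarchy in the concave case that they
left open. For $p\neq1$ the result is, to our knowledge, new even in
graphs. For example, $R(2,1/2)=5/4$.

\begin{table}[htb]
  \begin{center}
    \renewcommand{\arraystretch}{1.4}
    \begin{tabular}{|c||c|c|}
      \hline
      Reward functions & Bound in~\cite{AH12} & Price of Anarchy\\
      \hline\hline
      Coordinate-concave & 2, for $k=2$ & $k$\\
      \hline
      Coordinate-concave of order $p>1$ & -- & $kp$\\
      \hline
      Concave of order $p<1$ & 2, for $k=2$ & $R(k,p)<k$\\
      \hline
      Elasticity at most $p$, where $p\ge1$ & -- & $kp+1$\\
      \hline
      Concave and convex mixed (*) & -- & $k\max\{1,\eta\}$\\
      \hline
    \end{tabular}
    \caption{All values in the last column are exact. The lower bounds
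      use symmetric rewards, except when $p<1$ and $k\ge3$. (*) See
      Theorem~\ref{thm:mixed} for the convex functions that are
      allowed and for the parameter $\eta$.}
  \end{center}
\end{table}

In Section~\ref{sec:concave} we prove Theorem~\ref{thm:main} for
$p\ge1$. The proof in~\cite{AH12} charges each edge to an endpoint
that blocks a deviation to it, and it uses that this player loses only
through his own withdrawals of effort. This fails in hypergraphs,
where the deviating players may share many other projects. We instead
split the difference between two states into $m$ shifts and bound the
total damage that these shifts do to each project.

Section~\ref{sec:diminishing} treats $p<1$ by a different argument. We
derive a price of effort for each player from the stable state, and we
show that suitably discounted prices certify the bound.

In Section~\ref{sec:arbitrary} we drop concavity. For every class that
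contains the linear minimum effort rewards, we show that elasticity
determines the price of anarchy up to a factor depending only on $k$.
If the class is closed under fixing arguments, it does so up to an
additive 1 (Theorem~\ref{thm:elastic}). We also find the exact price
of anarchy when concave and convex rewards are mixed
(Theorem~\ref{thm:mixed}).

In Section~\ref{sec:convergence} we show that random improvement
dynamics attain all these guarantees in the limit, whether or not an
equilibrium exists. For order $p\ge1$, the expected average welfare
over $\lceil m/\eps\rceil$ rounds is already at least
$(1-\eps)w(s^*)/(kp)$.

\subsection{Related Work}
\label{sec:related}

The closest work is that of Anshelevich and Hoefer~\cite{AH12}.
Besides the bounds mentioned above, they prove a bound of $k$ for
hypergraphs in which all rewards are coordinate-convex with
nonnegative mixed derivatives. We borrow from their proof for concave
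rewards the idea of raising the efforts on one project to their
optimal level, and of taking this effort from projects that receive
more than in the optimum. They also use dual prices in their analysis
of minimum effort games. Later papers add friendship and unequal
sharing~\cite{ABH12} or altruism within groups~\cite{HSW19} to games
on graphs with convex rewards.

Bachrach, Syrgkanis, Tardos, and Vojnovi\'c~\cite{BSTV13} show that
\emph{strong} equilibria of network contribution games are within a
factor 2 of the optimum for all monotone rewards, and their argument
gives $k$ in hypergraphs. It needs deviations by coalitions of
unbounded size, and our lower bounds show that the conclusion fails
for setwise equilibria. Bachrach, Syrgkanis, and
Vojnovi\'c~\cite{BSV13} study Nash equilibria for projects of any size
when values are submodular and each player receives at least his
marginal contribution. They also use elasticity as a parameter.
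Submodularity excludes complementary efforts such as $\min(x,y)$. For
coalitions of bounded size in coordination games, bounds are known in
terms of the number of players~\cite{RS15} and the maximum
degree~\cite{KS20}. Stability of weighted hypergraphs under budget
constraints is studied in~\cite{FCL26}.

Shift-stability is a continuous analogue of local optimality for
weighted $k$-set packing, where inserting one set at a time yields a
factor of $k$~\cite{ArkinH98}. Summing an inequality for a single
resource is the method of smoothness and local
smoothness~\cite{Roughgarden15,RoughgardenS15}. The step from such an
inequality to fast convergence in potential games is also
standard~\cite{Awerbuch08,Roughgarden15}.

\section{Concave Reward Functions and Higher Orders}
\label{sec:concave}

In this section we prove the first case of Theorem~\ref{thm:main}, in
a form that applies to every state.

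\begin{theorem}
  \label{thm:large}
  Let $p\ge1$. If all rewards are coordinate-concave of order $p$,
  then every state $s$ satisfies
  \begin{equation}
    \label{eq:robust}
    \sum_{e\in E}\sigma_e(s)\ \ge\ \Phi_{\max}-p\,w(s).
  \end{equation}
  In particular, $w(s^*)\le kp\,w(s)$ if $s$ is shift-stable. This
  factor is tight for setwise equilibria, even if all rewards are
  symmetric and concave of order $p$.
\end{theorem}

We write $\vee$, $\wedge$, and $\circ$ for the coordinatewise maximum,
minimum, and product. Let $f$ have $j$ arguments and let
$0\le z\le x$. We call $L$ a \emph{loss bound} for $(f,x,z)$ if there
are numbers $\ell_u\ge0$ with $\sum_u\ell_u\le L$ and
\[
f(x)-f\bigl(x-a\circ(x-z)\bigr)\ \le\ \sum_u a_u\ell_u
\qquad\text{for all } a\in[0,1]^j.
\]
The first lemma holds for arbitrary rewards.

\begin{lemma}
  \label{lem:exchange}
  Let $s$ and $s'$ be states, and for each $e\in E$ let $L_e$ be a
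  loss bound for $(f_e,\,s(e),\,s(e)\wedge s'(e))$. Then
  \[
  \sum_{e\in E}\sigma_e(s)\ \ge\
  \sum_{e\in E}\bigl[f_e(s(e)\vee s'(e))-f_e(s(e))-L_e\bigr].
  \]
\end{lemma}

\begin{proof}
  For $u\in e$ define the deficit
  $\delta_u(e)=\max\{0,s'_u(e)-s_u(e)\}$ and the excess
  $d_u(e)=\max\{0,s_u(e)-s'_u(e)\}$. Let
  $\Delta_u=\sum_{e\ni u}\delta_u(e)$ and
  $a_u(e)=\delta_u(e)/\Delta_u$, where $a_u(e)=0$ if $\Delta_u=0$ or
  $u\notin e$. Then $\sum_e a_u(e)\le1$ for every player $u$.

  Fix $e$. Let each $u\in e$ add $\delta_u(e)$ to $e$ and remove
  $a_u(e)d_u(g)$ from every other project $g\ni u$. Since
  $a_u(e)d_u(e)=0$, his total effort changes by
  \[
  a_u(e)\Bigl(\Delta_u-\sum_{g\ni u}d_u(g)\Bigr)
  =a_u(e)\sum_{g\ni u}\bigl(s'_u(g)-s_u(g)\bigr)
  \le B_u-\sum_{g\ni u}s_u(g).
  \]
  So this is a feasible shift to $e$. It raises the reward of $e$ to
  $f_e(s(e)\vee s'(e))$. A project $g\ne e$ loses at most
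  $\sum_{u\in g}a_u(e)\ell_u(g)$, where the $\ell_u(g)$ are the
  numbers belonging to the loss bound $L_g$. Summed over all $e$, the
  losses of $g$ are at most $\sum_{u\in g}\ell_u(g)\le L_g$.
\end{proof}

\begin{lemma}
  \label{lem:local}
  Let $f$ have $j$ arguments and be coordinate-concave of order
  $p\ge1$. For all $x,y\ge0$ there is a loss bound $L$ for
  $(f,x,x\wedge y)$ such that
  \begin{equation}
    \label{eq:local}
    f(x\vee y)-f(x)-L\ \ge\ f(y)-pj\,f(x).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $z=x\wedge y$ and $D=\{u: y_u<x_u\}$. Fix $a\in[0,1]^j$ and put
  $\bar x=x-a\circ(x-z)$. For $u\in D$ define $\pi_u\in[0,1]$ by
  $\bar x_u^p=(1-\pi_u)x_u^p+\pi_uz_u^p$. As $p\ge1$,
  \[
  \pi_u(x_u^p-z_u^p)=x_u^p-\bar x_u^p
  \le p\,x_u^{p-1}a_u(x_u-z_u)\le p\,a_u(x_u^p-z_u^p),
  \]
  so $\pi_u\le pa_u$. Obtain a random vector $\xi$ from $x$ by
  replacing $x_u$ with $z_u$ with probability $\pi_u$, independently
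  for $u\in D$. Jensen's inequality, applied to the $p$-th powers one
  coordinate at a time, gives $f(\bar x)\ge\Ex f(\xi)$. Since
  $\xi\ge z$, the union bound yields
  \[
  f(x)-f(\bar x)\le\Pr[\xi\ne x]\,\bigl(f(x)-f(z)\bigr)
  \le\sum_{u\in D}a_u\,p\,\bigl(f(x)-f(z)\bigr).
  \]
  Thus $L=p\,|D|\,(f(x)-f(z))$ is a loss bound.

  If $|D|=j$, then $z=y$ and $x\vee y=x$. The left side
  of~\eqref{eq:local} is then $pj\,f(y)-pj\,f(x)$. If $|D|\le j-1$, it
  is at least $f(y)-(1+p(j-1))f(x)$. In both cases~\eqref{eq:local}
  follows from $p\ge1$.
\end{proof}

The following construction gives most of our lower bounds. Let $f$ be
a reward function with $j\le k$ arguments, let $f(x)>0$, and let
$N\ge1$ be an integer. Suppose that numbers $r_u\ge0$ satisfy
\begin{equation}
  \label{eq:star}
  f(x_u-\delta,x_{-u})\le f(x)-r_u\delta
  \qquad\text{for all } u \text{ and all } 0\le\delta\le x_u/N.
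\end{equation}
The \emph{star game} has a central project with reward $f$, whose
members have budgets $x_u$. Each member $u$ with $r_ux_u>0$ also
belongs to $N$ outer projects. Such a project consists of $u$ and
$k-1$ new players with budget $x_u/N$, called leaves. Its reward is
$r_u$ times the minimum effort.

\begin{lemma}
  \label{lem:star}
  The star game has a setwise equilibrium of welfare $j\,f(x)$ and a
  state of welfare at least $k\sum_ur_ux_u$.
\end{lemma}

\begin{proof}
  Let the central players put their budgets on the central project,
  and let the leaves contribute nothing. Central players alone cannot
  raise any reward, and neither can leaves alone. Every other
  admissible coalition consists of one central player $u$ and leaves
  of one outer project. If it raises the minimum effort there to
  $\delta$, then $\delta\le x_u/N$. By~\eqref{eq:star}, player $u$
  receives at most $f(x_u-\delta,x_{-u})+r_u\delta\le f(x)$. So the
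  state is a setwise equilibrium. For the second state, let all
  members of each outer project of $u$ contribute $x_u/N$ to it.
\end{proof}

For $p\ge1$ let $\beta_N(p)=N(1-(1-1/N)^p)$. This tends to $p$ as
$N\to\infty$, and convexity gives
\begin{equation}
  \label{eq:chord}
  (1-\delta)^p\le1-\beta_N(p)\,\delta\qquad\text{for } 0\le\delta\le1/N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  Apply Lemmas~\ref{lem:exchange} and~\ref{lem:local} with a maximizer
  $s'$ of $\Phi$. We obtain
  \[
  \sum_e\sigma_e(s)\ge\sum_e\bigl[f_e(s'(e))-p\,|e|\,f_e(s(e))\bigr]
  =\Phi_{\max}-p\,w(s).
  \]
  For a shift-stable state this gives
  $w(s^*)\le k\,\Phi_{\max}\le kp\,w(s)$.

  For tightness take the star game with $f=\min(x_1,\dots,x_k)^p$,
  $x=(1,\dots,1)$, and $r_u=\beta_N(p)$. Condition~\eqref{eq:star}
  is~\eqref{eq:chord}, and all rewards are symmetric and concave of
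  order $p$. The ratio in Lemma~\ref{lem:star} is at least
  $k\beta_N(p)$, which tends to $kp$.
\end{proof}

\begin{cor}
  \label{cor:concave}
  For concave rewards, and for coordinate-concave rewards, the prices
  of anarchy and stability for setwise equilibria are exactly $k$.
\end{cor}

\begin{proof}
  It remains to bound the price of stability from below, for which we
  extend the path example of~\cite{AH12}. Take the star game with
  $f=(1+\eps)\min(x_1,\dots,x_k)$, $x=(1,\dots,1)$, $r_u=1$, and
  $N=1$. If the minimum effort on the central project is $t<1$, then
  each central player gets at most $(1+\eps)t+1-t<1+\eps$. They all
  gain by moving their budgets to the central project. Hence every
  equilibrium has welfare $k(1+\eps)$, while $w(s^*)\ge k^2$.
\end{proof}

\section{Strongly Diminishing Returns}
\label{sec:diminishing}

We now turn to the remaining cases of Theorem~\ref{thm:main}.

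\begin{theorem}
  \label{thm:small}
  Let $0<p<1$. If all rewards are concave of order $p$, then
  $w(s^*)\le R(k,p)\,w(s)$ for every shift-stable state $s$. There is
  such a game in which a setwise equilibrium attains this ratio.
\end{theorem}

Throughout this section let
\[
\tau=\max\bigl\{k-1,\ (1-p)^{-1/p}\bigr\},\qquad
\mu=\tau^{p-1}\le1,\qquad A=(1-p)\tau^p\ge1.
\]
Either $\tau=k-1$ or $A=1$, and in both cases substitution shows that
\begin{equation}
  \label{eq:R}
  R(k,p)=A+(k-1)\mu p=1+\frac{(k-1)(\tau^p-1)}{\tau}.
\end{equation}
The tangent to $t^p$ at $t=\tau$ gives
\begin{equation}
  \label{eq:tangent}
  t^p\le A+\mu p\,t\qquad\text{for all } t\ge0.
\end{equation}

For the upper bound we may assume that all budgets are positive. If
$B_u=0$, we fix the argument of $u$ to 0 in all rewards and give him a
budget that he leaves unused. This preserves the order of concavity,
the welfare, and shift-stability.

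\begin{lemma}
  \label{lem:prices}
  Let $s$ be shift-stable. There are prices $\lambda_u\ge0$, with
  $\lambda_u=0$ whenever $u$ has unused budget, such that the
  following holds for every project $e$. Write $f=f_e$, $x=s(e)$,
  $P=\{u\in e:x_u>0\}$, and $c_u=\lambda_ux_u/p$.
  \begin{itemize}
  \item[(a)] $f(tx_u,x_{-u})\le f(x)-c_u(1-t^p)$ for all $u\in P$ and
    $t\in[0,1]$. In particular, $c_u\le f(x)$.
  \item[(b)] There are numbers $b_u\in[0,c_u]$ for $u\in P$ with
    $\sum_{u\in P}b_u\le f(x)$ and
    \[
    f(y)\le f(x)+\sum_{u\in P}b_u\bigl((y_u/x_u)^p-1\bigr)
    \qquad\text{for all } y\ge0.
    \]
  \end{itemize}
\end{lemma}

\begin{proof}
  Since $p<1$, all rewards are concave. If $u$ uses his whole budget,
  let $\lambda_u$ be the smallest left partial derivative
  $\partial_u^-f_g(s(g))$ among the projects $g$ with $s_u(g)>0$. It
  is finite. Let $g_u$ be a project attaining it.

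  Let $F(Y)=f((Y_u^{1/p})_{u\in e})$ and $X=(x_u^p)_{u\in e}$. For
  $u\in P$ we have
  $X_u\,\partial_u^-F(X)=x_u\,\partial_u^-f(x)/p\ge c_u$. Concavity of
  $F$ now gives (a).

  For (b) we first show that
  \begin{equation}
    \label{eq:nogain}
    f(x+d)-f(x)\le\sum_{u\in e}\lambda_ud_u\qquad\text{for all } d\ge0.
  \end{equation}
  Let each $u\in e$ add $\eps d_u$ to $e$. He takes this amount from
  his unused budget if he has any, and from $g_u$ otherwise. If
  $g_u=e$, the two changes cancel. For small $\eps>0$ this is a shift
  to $e$. The one-sided directional derivative of a concave function
  is superadditive on feasible directions. Hence the right derivative
  of $\Phi$ at $\eps=0$ is at least
  $f'(x;d)-\sum_{u\in e}\lambda_ud_u$, where $f'(x;d)$ denotes the
  derivative in direction $d$. By stability this is at most 0. As
  $f(x+d)-f(x)\le f'(x;d)$, we get~\eqref{eq:nogain}.

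  For $W\ge0$ and $0<\eps\le1$, concavity of $F$
  and~\eqref{eq:nogain} give
  \[
  F(X+W)-F(X)\le\frac{F(X+\eps W)-F(X)}{\eps}
  \le\sum_{u\in e}\lambda_u\,\frac{(X_u+\eps W_u)^{1/p}-x_u}{\eps}.
  \]
  As $\eps\to0$, the right side tends to $\sum_u\kappa_uW_u$ with
  $\kappa_u=\lambda_ux_u^{1-p}/p$. This includes coordinates with
  $x_u=0$, where $\kappa_u=0$, because $1/p>1$. By monotonicity,
  \[
  F(Y)\le H(Y):=F(X)+\sum_{u\in e}\kappa_u\max\{0,Y_u-X_u\}
  \qquad\text{for all } Y\ge0.
  \]
  The function $H$ is convex and finite on all of $\R^e$. A hyperplane
  separating its strict epigraph from the hypograph of $F$ is
  therefore the graph of an affine function that lies between $F$ and
  $H$. Since $F(X)=H(X)$, this function is $F(X)+\gamma\cdot(Y-X)$ for
  some $\gamma$. It lies below $H$, so $0\le\gamma_u\le\kappa_u$. Its
  value at 0 is at least $F(0)\ge0$, so $\gamma\cdot X\le F(X)$. Thus
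  $b_u=\gamma_uX_u$ satisfies (b).
\end{proof}

The next lemma bounds what a single project can achieve if it buys and
sells effort at the prices $k\mu\lambda_u$.

\begin{lemma}
  \label{lem:project}
  In the setting of Lemma~\ref{lem:prices}, let $j=|e|$. For all
  $y\ge0$,
  \[
  j\,f(y)-k\mu\sum_{u\in e}\lambda_u(y_u-x_u)\ \le\ R(k,p)\,j\,f(x).
  \]
\end{lemma}

\begin{proof}
  If $f(x)=0$, then all $c_u$ and $b_u$ vanish. So $f(y)=0$ and
  $\lambda_ux_u=0$ for all $u$, and the claim holds. Otherwise, scale
  $f$ and the prices so that $f(x)=1$. Then $c_u\le1$. Put
  $\nu=k\mu/j$, so that
  \[
  \nu\ge\mu\qquad\text{and}\qquad(j-1)\nu\le(k-1)\mu.
  \]
  For $u\in P$ let $t_u=y_u/x_u$, and let $D=\{u\in P:t_u<1\}$. Since
  $\lambda_u(y_u-x_u)\ge0$ for $u\notin P$, it suffices
  by~\eqref{eq:R} to prove
  \[
  Q:=f(y)-\nu p\sum_{u\in P}c_u(t_u-1)\ \le\ A+(k-1)\mu p.
  \]

  \emph{Case 1: $P\ne e$ or $|D|\le j-2$.} By
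  Lemma~\ref{lem:prices}(b) and~\eqref{eq:tangent},
  \[
  f(y)\le1+\sum_{u\in P}b_u(A-1+\nu p\,t_u)\le A+\nu p\sum_{u\in P}b_ut_u.
  \]
  Hence $Q\le A+\nu p\sum_{u\in P}[c_u-(c_u-b_u)t_u]$. Every bracket
  is at most 1, and for $u\notin D$ it is at most $b_u$. The sum is
  therefore at most $\min\{|P|,|D|+1\}\le j-1$, and the bound follows.

  \emph{Case 2: $D=e$.} Choose $u$ to maximize $c_u(1-t_u)$, a number
  in $[0,1]$. Monotonicity and Lemma~\ref{lem:prices}(a) give
  $f(y)\le1-c_u(1-t_u^p)\le1-p\,c_u(1-t_u)$. Using $j\nu=k\mu$ and
  $\mu\le1$, we get
  \[
  Q\le1+(k\mu-1)\,p\,c_u(1-t_u)\le1+(k-1)\mu p.
  \]

  \emph{Case 3: $P=e$ and $D=e\setminus\{v\}$ for some $v\in e$.} If
  $f(y)\le1$, then $Q\le1+(j-1)\nu p$ and we are done. Otherwise
  $t:=t_v>1$, and we can write $f(y)=1+\theta(t^p-1)$ with $\theta>0$.
  Lemma~\ref{lem:prices}(b) at the point $x\vee y$ shows that
  $\theta\le b_v\le c_v\le1$.

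  Now let $u\in D$. Concavity of order $p$ and $f(0)\ge0$ give
  $f(y/t)\ge t^{-p}f(y)$. Also $y/t\le(x_u/t,x_{-u})$. So
  Lemma~\ref{lem:prices}(a) yields $t^{-p}f(y)\le1-c_u(1-t^{-p})$,
  which rearranges to $c_u\le1-\theta$. With~\eqref{eq:tangent} we
  conclude that
  \begin{align*}
    Q&\le1+\theta(t^p-1)-\mu p\,\theta(t-1)+(k-1)\mu p\,(1-\theta)\\
    &\le(1-\theta)\bigl(1+(k-1)\mu p\bigr)+\theta(A+\mu p)
    \ \le\ A+(k-1)\mu p.\qedhere
  \end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Sum Lemma~\ref{lem:project} over all projects with $y=s^*(e)$. This
  gives
  \[
  w(s^*)\le R(k,p)\,w(s)
  +k\mu\sum_{u\in V}\lambda_u\sum_{e\ni u}\bigl(s_u^*(e)-s_u(e)\bigr).
  \]
  A player with $\lambda_u>0$ uses his whole budget in $s$, so the
  last term is at most 0.

  For tightness we use core players $1,\dots,k-1$ and helpers
  $h_0,\dots,h_{k-1}$, all with budget $\tau$. For $0\le i\le k-1$,
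  project $e_i$ consists of all core players and the helper $h_i$. Let
  $\alpha=\tau-(k-1)\ge0$. If the core players contribute
  $x_1,\dots,x_{k-1}$ to a project and its helper contributes $z$, the
  rewards are
  \[
  f_{e_0}=\alpha^{1-p}\min\bigl\{\alpha^p,\ \min_l x_l^p+z^p\bigr\},
  \qquad
  f_{e_i}=\min\bigl\{x_i^p,\ \min_l x_l^p+z^p\bigr\}\quad(i\ge1).
  \]
  These are minima of affine functions of the $p$-th powers, so they
  are concave of order $p$. In the state $s$, each core player puts
  $\alpha$ on $e_0$ and 1 on every other project, and the helpers
  contribute nothing. Then $\Phi(s)=\alpha+k-1=\tau$.

  We check that $s$ is a setwise equilibrium. Helper $h_0$ has his
  maximum utility $\alpha$ and joins no deviation. A helper $h_i$ with
  $i\ge1$ cannot gain alone. Every remaining coalition contains a core
  player, whose utility equals $\Phi$, and there is an $i\ge1$ such
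  that it contains no helper other than $h_i$. Let
  $\xi_0,\dots,\xi_{k-1}$ be the efforts of core player $i$ after the
  deviation. Then $e_0$ has reward at most $\alpha^{1-p}\xi_0^p$, and
  $e_l$ has reward at most $\xi_l^p$ for every $l\ge1$. By the
  weighted AM--GM inequality the new potential is at most
  \[
  (1-p)(\alpha+k-1)+p\sum_l\xi_l\le\tau.
  \]
  So no core player gains.

  Now let each helper contribute $\tau$, and let core player $i$ put
  his whole budget on $e_i$. The potential becomes
  $\alpha+(k-1)\tau^p$. All projects have size $k$, so the ratio of
  the welfares is $(\alpha+(k-1)\tau^p)/\tau$, which equals $R(k,p)$
  by~\eqref{eq:R}.
\end{proof}

For $k=2$ the example is a path with three nodes, and $f_{e_0}$ is
symmetric. We can replace $f_{e_1}=x_1^p$ by $x_1^p+z^p$ and give
$h_1$ budget 0. Thus $R(2,p)$ is also exact for the symmetric network
games of~\cite{AH12}.

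\section{Arbitrary Reward Functions}
\label{sec:arbitrary}

\subsection{Bounded and Unbounded Elasticity}

A reward function $f$ has \emph{elasticity at most $p$} if
$f(tx_u,x_{-u})\ge t^pf(x)$ for all $x$, all $u$, and all $t\in(0,1]$.
The elasticity of a class is the least $p$ that works for all its
members, or $\infty$ if there is none. This parameter is defined for
every class and places no condition on curvature.

\begin{theorem}
  \label{thm:elastic}
  Let $\F$ be any class of reward functions with at most $k$ arguments
  that contains $c\cdot\min(x_1,\dots,x_k)$ for all $c>0$. Let
  $p\in[1,\infty]$ be its elasticity, and let $\rho$ be the price of
  anarchy of games with rewards in $\F$.
  \begin{itemize}
  \item[(a)] We have $\max\{k,p\}\le\rho\le kp+1$. The upper bound
    holds for all shift-stable states.
  \item[(b)] If $\F$ contains all functions of one argument that arise
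    from its members by fixing the other arguments, then
    $kp\le\rho\le kp+1$.
  \item[(c)] If $\F$ contains all symmetric rewards of elasticity at
    most $p$, then $\rho=kp+1$.
  \end{itemize}
\end{theorem}

\begin{proof}
  For the upper bound let $p<\infty$. For $0\le z\le x$ and
  $a\in[0,1]^j$ we have
  \[
  f\bigl(x-a\circ(x-z)\bigr)\ge f(x-a\circ x)
  \ge f(x)\prod_u(1-a_u)^p\ge f(x)\Bigl(1-p\sum_ua_u\Bigr).
  \]
  So $pj\,f(x)$ is a loss bound. If $s$ is shift-stable,
  Lemma~\ref{lem:exchange} with $s'=s^*$ gives
  \[
  w(s^*)-w(s)\le k\sum_e\bigl[f_e(s(e)\vee s^*(e))-f_e(s(e))\bigr]
  \le kp\,w(s).
  \]

  The game in Corollary~\ref{cor:concave} shows that $\rho\ge k$. This
  settles (a) and (b) for $p=1$. Otherwise fix $1<q<p$. Some $f\in\F$
  has a section $\varphi(t)=f(t,x_{-u})$ and points $0<t_1<t_2$ with
  $\varphi(t_1)/t_1^q<\varphi(t_2)/t_2^q$. Let $x_u$ maximize
  $\varphi(t)/t^q$ on $[t_1,t_2]$. Then $x_u>t_1$ and $f(x)>0$. For
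  large $N$ and $0\le\delta\le x_u/N$, the choice of $x_u$
  and~\eqref{eq:chord} give
  \[
  \varphi(x_u-\delta)\le f(x)(1-\delta/x_u)^q
  \le f(x)-\beta_N(q)f(x)\,\delta/x_u.
  \]
  Apply Lemma~\ref{lem:star} with $r_u=\beta_N(q)f(x)/x_u$ and
  $r_v=0$ for $v\neq u$. We get $\rho\ge k\beta_N(q)/j$, where
  $j\le k$ is the number of arguments of $f$. In (b) we can use
  $\varphi$ in place of $f$, so that $j=1$. Letting $N\to\infty$ and
  then $q\to p$ proves (a) and (b).

  For (c) we may assume $p<\infty$. Let $N\ge2$ and
  \[
  \psi(t)=\max\bigl\{t^p,\ (1-1/N)^p\min\{1,Nt\}\bigr\},\qquad
  f=\psi(\min(x_1,\dots,x_k)).
  \]
  Both terms of the maximum have elasticity at most $p$, and hence so
  does $f$. Since $\psi(t)=t^p$ for $t\ge1-1/N$,
  condition~\eqref{eq:star} holds with $x=(1,\dots,1)$ and
  $r_u=\beta_N(p)$. So the star game has an equilibrium of welfare
  $k$. Now let all leaves contribute $1/N$, and let each central
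  player put $1/N$ on the central project and on each of $N-1$ outer
  projects. The welfare divided by $k$ is at least
  $(1-1/N)^p+k\beta_N(p)(1-1/N)$, which tends to $1+kp$.
\end{proof}

\subsection{Mixing Concave and Convex Functions}

Anshelevich and Hoefer bound the price of anarchy for convex rewards
regardless of how fast they grow. By Theorem~\ref{thm:elastic}, no
such bound survives the addition of concave rewards. We now give the
exact value, class by class. We consider functions whose gradient is
coordinatewise nondecreasing. For twice differentiable functions this
means coordinate-convexity together with nonnegative mixed
derivatives, the condition used in~\cite[Section~8]{AH12}.

\begin{theorem}
  \label{thm:mixed}
  Let $\F$ be any class of continuously differentiable reward
  functions with at most $k$ arguments, nondecreasing gradient, and
  $f(0)=0$. Let
  \[
  \eta=\sup\Bigl\{\frac{x\cdot\nabla f(x)}{j\,f(x)}\ :\
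  f\in\F \text{ has $j$ arguments},\ f(x)>0\Bigr\}.
  \]
  For games in which each reward is coordinate-concave or belongs to
  $\F$, the price of anarchy is exactly $k\max\{1,\eta\}$. The upper
  bound holds for all shift-stable states.
\end{theorem}

\begin{proof}
  For the upper bound let $p=\max\{1,\eta\}<\infty$. The proof
  of~\eqref{eq:robust} uses the rewards only through~\eqref{eq:local}.
  Coordinate-concave rewards satisfy~\eqref{eq:local} by
  Lemma~\ref{lem:local}, so let $f\in\F$ and $z=x\wedge y$.

  The gradient is at most $\nabla f(x)$ on the box between 0 and $x$.
  Hence $L=(x-z)\cdot\nabla f(x)$ is a loss bound, and
  $f(z)\le z\cdot\nabla f(x)$. Moreover, $(x\vee y)-x=y-z\ge0$ and
  $x\ge z$, so $f(x\vee y)-f(x)\ge f(y)-f(z)$. Together,
  \[
  f(x\vee y)-f(x)-L\ge f(y)-x\cdot\nabla f(x)\ge f(y)-pj\,f(x).
  \]
  The last step also holds if $f(x)=0$. In that case $f$ vanishes on
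  the segment from 0 to $x$, and so $x\cdot\nabla f(x)=0$.

  Corollary~\ref{cor:concave} gives the lower bound $k$. Finally, let
  $f\in\F$, $f(x)>0$, and $0<\eps<1$. The numbers
  $r_u=(1-\eps)\partial_uf(x)$ satisfy~\eqref{eq:star} for large $N$.
  Lemma~\ref{lem:star} gives a ratio of at least
  $(1-\eps)\,k\,x\cdot\nabla f(x)/(j\,f(x))$, and the supremum of
  these ratios is $k\eta$.
\end{proof}

For example, consider network games in which each reward is either
concave or a polynomial of total degree at most $d$ with nonnegative
coefficients and no constant term. Each type alone has price of
anarchy at most 2~\cite{AH12}. For the mixture we have $\eta=d/2$, so
the price of anarchy is exactly $\max\{2,d\}$.

The shifts in Lemma~\ref{lem:exchange} never raise an effort above
$\max\{s_u(e),s'_u(e)\}$. Hence the upper bounds of
Theorems~\ref{thm:large}, \ref{thm:elastic}, and~\ref{thm:mixed}
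remain valid if each effort $s_u(e)$ has a capacity, a variant
proposed in~\cite{AH12}.

\section{Convergence}
\label{sec:convergence}

In this section we show that the players can attain our bounds even in
games without a setwise equilibrium. In \emph{random shift dynamics}
we start from any state $s^0$. In round $t$ a project $e$ is chosen
uniformly at random. If $\sigma_e(s^t)>0$, its members play a shift to
$e$ that increases $\Phi$ as much as possible. By
Claim~\ref{claim:shift}, all of them strictly gain, and no side
payments are needed. The shift depends only on the projects that
intersect $e$.

\begin{theorem}
  \label{thm:dynamics}
  In every game, with probability 1, all accumulation points of random
  shift dynamics are shift-stable. If all rewards are
  coordinate-concave of order $p\ge1$, then for every $T\ge1$,
  \[
  \frac1T\sum_{t=0}^{T-1}\Ex\,w(s^t)\ \ge\
  \Bigl(1-\frac mT\Bigr)\frac{w(s^*)}{kp}.
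  \]
\end{theorem}

\begin{proof}
  Given $s^t$, the expected increase of $\Phi$ in round $t$ is
  $\frac1m\sum_e\sigma_e(s^t)$. Therefore
  \begin{equation}
    \label{eq:total}
    \sum_{t\ge0}\Ex\sum_e\sigma_e(s^t)\le m\,\Phi_{\max}.
  \end{equation}
  In particular, $\sum_e\sigma_e(s^t)\to0$ with probability 1.

  Suppose that in a state $\bar s$ some shift to $e$ increases $\Phi$.
  In this shift each $u\in e$ keeps a certain fraction of his effort
  on each project $g\ne e$, which we take to be 1 if $\bar s_u(g)=0$.
  For any state $s$, define $\Psi(s)$ by letting each $u\in e$ keep
  the same fractions and put the rest of his budget on $e$. Then
  $\Psi(s)$ arises from $s$ by a shift to $e$, the map $\Psi$ is
  continuous, and $\Phi(\Psi(\bar s))>\Phi(\bar s)$. So $\sigma_e$ is
  bounded away from 0 near $\bar s$. Thus $\bar s$ is not an
  accumulation point of any run with $\sum_e\sigma_e(s^t)\to0$.

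  The second statement is trivial for $T\le m$. For $T>m$,
  inequalities~\eqref{eq:robust} and~\eqref{eq:total} give
  $p\sum_{t<T}\Ex\,w(s^t)\ge(T-m)\Phi_{\max}\ge(T-m)\,w(s^*)/k$.
\end{proof}

The set of states is compact and $w$ is continuous. So each of our
upper bounds applies, with probability 1, to $\liminf_t w(s^t)$. If
all projects have the same size, as in a graph, the welfare never
decreases. The bound of Theorem~\ref{thm:dynamics} then holds for
$\Ex\,w(s^T)$ itself.

\section{Conclusions and Open Problems}
\label{sec:conclude}

We have determined the price of anarchy of contribution games for
every project size and every order of concavity. The factor 2 for
concave rewards in graphs is one value of the function $R(k,p)$.
Beyond concavity, the efficiency of equilibria is governed by
elasticity, and simple dynamics attain our guarantees even when no
equilibrium exists.

Some questions remain. For $p<1$ our upper bound uses concavity in all
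arguments jointly, and for $k\ge3$ the matching example is asymmetric.
In this range we do not know the exact value for coordinate-concave
rewards, or for symmetric rewards with $k\ge3$. We have found the
price of stability only for $p=1$. Finally, our dynamics use only
deviations that raise the potential. It would be interesting to know
what welfare can be guaranteed for the bilateral best response
dynamics of~\cite{AH12}, which may lower it.

\begin{thebibliography}{99}

\bibitem{ABH12}
Elliot Anshelevich, Onkar Bhardwaj, and Martin Hoefer.
\newblock Friendship, altruism, and reward sharing in stable matching
and contribution games.
\newblock arXiv:1204.5780, 2012.

\bibitem{AH12}
Elliot Anshelevich and Martin Hoefer.
\newblock Contribution games in networks.
\newblock {\em Algorithmica}, 63(1--2):51--90, 2012. arXiv:1004.1854.

\bibitem{ArkinH98}
Esther Arkin and Refael Hassin.
\newblock On local search for weighted $k$-set packing.
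\newblock {\em Math.\ Oper.\ Res.}, 23(3):640--648, 1998.

\bibitem{Awerbuch08}
Baruch Awerbuch, Yossi Azar, Amir Epstein, Vahab Mirrokni, and
Alexander Skopalik.
\newblock Fast convergence to nearly optimal solutions in potential games.
\newblock In {\em Proc.\ 9th Conf.\ Electronic Commerce (EC)}, 2008.

\bibitem{BSTV13}
Yoram Bachrach, Vasilis Syrgkanis, \'Eva Tardos, and Milan Vojnovi\'c.
\newblock Strong price of anarchy and coalitional dynamics.
\newblock arXiv:1307.2537, 2013.

\bibitem{BSV13}
Yoram Bachrach, Vasilis Syrgkanis, and Milan Vojnovi\'c.
\newblock Incentives and efficiency in uncertain collaborative environments.
\newblock arXiv:1308.0990, 2013.

\bibitem{FCL26}
Julien Fixary, R\'emi Castera, and Rida Laraki.
\newblock Stability and perfection in constrained weighted network games.
\newblock arXiv:2611.06775, 2026.

\bibitem{HSW19}
Seunghee Han, Matvey Soloviev, and Yuwen Wang.
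\newblock The impact of tribalism on social welfare.
\newblock arXiv:1907.06862, 2019.

\bibitem{KS20}
Pieter Kleer and Guido Sch\"afer.
\newblock Topological price of anarchy bounds for clustering games on networks.
\newblock arXiv:2011.09717, 2020.

\bibitem{RS15}
Mona Rahn and Guido Sch\"afer.
\newblock Efficient equilibria in polymatrix coordination games.
\newblock arXiv:1504.07518, 2015.

\bibitem{Roughgarden15}
Tim Roughgarden.
\newblock Intrinsic robustness of the price of anarchy.
\newblock {\em J. ACM}, 62(5), 2015.

\bibitem{RoughgardenS15}
Tim Roughgarden and Florian Schoppmann.
\newblock Local smoothness and the price of anarchy in splittable
congestion games.
\newblock {\em J. Econ.\ Theory}, 156:317--342, 2015.

\end{thebibliography}

\end{document}
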